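\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\GF}{\ensuremath{\mathrm{GF}}}
\newcommand{\RGF}{\ensuremath{\mathrm{RGF}}}
\newcommand{\ICPDL}{\ensuremath{\mathrm{ICPDL}}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\SAT}{\mathsf{Sat}}
\newcommand{\FSAT}{\mathsf{FSat}}
\newcommand{\sigfo}{\Sigma_{\mathrm{FO}}}
\newcommand{\sigreg}{\Sigma_{\mathcal{R}}}
\newcommand{\sA}{\mathfrak{A}}
\newcommand{\sK}{\mathfrak{K}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\sN}{\mathfrak{N}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\iw}{\mathrm{iw}}
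\newcommand{\deff}{\coloneqq}
\newcommand{\question}[1]{\smallskip\noindent$\triangleright$ \emph{#1}\\}

\title{Regular Guards, One Pair at a Time:\\
A Short Proof of 2ExpTime-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Guarded Fragment with Regular Guards} (\RGF) lets programs of
Propositional Dynamic Logic with Intersection and Converse (\ICPDL) guard
first-order quantifiers. Bednarczyk and Kiero\'nski showed that its
satisfiability problem is \TwoExp-complete. We give a short proof of this
theorem for the full logic. After a renaming step, programs affect the
first-order part of a sentence only by requesting positive binary atoms. There
are exponentially many possible requests, and one explicit construction serves
all pairs of elements independently. No separate two-variable case, $2$-types,
sparse models, tables or grids are needed. The construction also preserves
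finiteness.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Guarded Fragment} (\GF) of \citet{ANB98} carries the good behaviour of
modal logic over to relations of any arity, and its satisfiability problem is
\TwoExp-complete \citep{Gra99}. It cannot express transitivity or reachability.
A line of work begun by \citet{GMV99} adds such relations while confining them
to guards. It covers transitive guards \citep{ST04}, their conjunctions
\citep{Kaz06} and, with two variables, transitive closures \citep{Mic09}.
\citet{BK25} unified the equality-free versions of these logics in \RGF, where
any \ICPDL-program may be a guard. Their main theorem states that $\SAT(\RGF)$
is \TwoExp-complete.

Their proof, the only one we know of, has two stages. The first treats
two-variable sentences. It filtrates a model until few $2$-types remain, records
these in a table, encodes the table in \ICPDL, and completes the partially typed
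models of the encoding. The second stage fuses a model of a two-variable
sentence with a model of a \GF-sentence. The two models are enlarged until they
realize each $1$-type equally often and are then laid out in a grid. Finally,
many copies of the grid are wired together to supply missing witnesses.

\paragraph*{Our contribution.}
We prove the same theorem by one renaming step (Lemma~\ref{lem:nf}) and one
model construction (Lemma~\ref{lem:main}). The upper bound uses the same two
decision procedures as the original proof, for \GF\ and for \ICPDL, and no
result of \citet{BK25}. For the first procedure we also include a short proof.

\paragraph*{Our approach.}
Three questions place the argument in context.

\question{Where does the saving come from?}
There are doubly exponentially many $2$-types, which is why the original proof
must filtrate. We never look at them. In our normal form, programs constrain a
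pair of elements only through inclusions of the form ``every $\pi$-pair is a
$B$-pair''. So all that matters about a pair is its \emph{request}: two
$1$-types and a list of inclusions that apply to it. An \ICPDL-formula can
forbid a request, and a \GF-sentence of any width can realize one. We take a
model of each and give every pair in the former its own copy of the latter. A
private copy contains all the first-order witnesses that the pair needs, so
nothing has to be repaired afterwards.

\question{Which ideas come from earlier work?}
From \citet{BK25} we keep the general plan. It consists of separating a guarded
part from a regular part, enumerating the data on which they must agree, and
excluding bad pairs by an \ICPDL-formula of exponential length and polynomial
intersection width. Renaming subformulae is standard \citep{Gra99}. That pairs
can be completed independently in the absence of equality underlies the
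triguarded fragment \citep{Kaz06,RS18}. Attaching a pair to a model as clones of
two of its elements is taken from \citet{KR21}. Indexing copies by group
elements to control their overlaps is familiar from \citet{Ott04}, and our
modulus $3$ has the same purpose as the three-part witnessing scheme of
\citet{GKV97}. What we add is the reduction to requests and the one-step gluing
that serves them.

\question{Does the proof rely on more recent results?}
No. In particular, it uses neither the upper bound for guarded negation
transitive closure logic \citep{FFN26} nor the probabilistic model construction
for the guarded and triguarded fragments \citep{Fiu26}.

\section{Technical Background}\label{sec:background}

\paragraph*{Models and types.}
The signature $\sigfo\cup\sigreg$ is relational, without equality or constants.
Its two parts are disjoint, and the \emph{regular} predicates, those in
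$\sigreg$, are binary. For convenience, $\sigfo$ also contains predicates of
arity zero. A structure $\sA$ has a non-empty domain $A$. We write $\SAT$ and
$\FSAT$ for satisfiability and finite satisfiability.

Given a finite $\sigma\subseteq\sigfo$, a \emph{type} is a subset of $\sigma$.
The type of $a\in A$ is
$\tp^{\sA}(a)\deff\{P\in\sigma : \sA\models P(a,\dots,a)\}$. The conjunction of
literals stating that $x$ has type $t$ is denoted $t(x)$.

\paragraph*{Guarded rules.}
A \emph{rule} is a sentence $\forall\bar x\,(\alpha\to\exists\bar y\,\chi)$,
where $\chi$ is quantifier-free over $\sigfo$ and the tuples $\bar x,\bar y$ are
disjoint and possibly empty. Here $\alpha$ is either a $\sigfo$-atom whose
variables are exactly $\bar x$, or it is $\top$ and $\bar x$ has at most one
variable. Up to dummy guards, conjunctions of rules are the usual normal form of
\GF. The next bound is due to \citet{Gra99}; see \citet{KR21} for its
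parametrized form. Appendix~\ref{app:gf} proves it as stated here.

\begin{thm}\label{thm:gf}
Let $\psi$ be a conjunction of rules over $r\ge1$ predicates, and let $w\ge1$
bound their arities and the number of variables in each rule. Satisfiability of
$\psi$ is decidable in time $|\psi|^{O(1)}\cdot2^{O(rw^w)}$.
\end{thm}

\paragraph*{ICPDL.}
\emph{Programs} are given by
\[
\pi,\rho\ \Coloneqq\ R\mid\bar R\mid\pi\circ\rho\mid\pi\cup\rho\mid
\pi\cap\rho\mid\pi^*\mid\pi^+\mid\tau?\qquad(R\in\sigreg).
\]
A program denotes a binary relation. The operators are converse, composition,
union, intersection, reflexive-transitive closure and transitive closure. The
test $\tau?$ denotes the identity on the elements satisfying $\tau$. We write
$\bar\pi$ for the converse of $\pi$, obtained by pushing converse to the atoms.

Formulae of \ICPDL\ are built from propositional variables by Boolean
connectives and the modalities $\langle\pi\rangle$ and $[\pi]$, where tests are
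again \ICPDL-formulae. We take the members of $\sigma$ as propositional
variables. A \emph{Kripke structure} $\sK$ thus interprets the regular
predicates and assigns a type $\tp^{\sK}(a)$ to each $a\in K$. A formula is
satisfiable if it holds at some element of some Kripke structure. In \ICPDL\ we
write $t$ for the conjunction of literals describing the type $t$.

The \emph{intersection width} $\iw(\pi)$ is $1$ for $R$, $\bar R$ and tests. It
is additive under $\cap$, and every other operator takes the maximum over its
arguments. For a formula $\xi$, let $\iw(\xi)$ be the largest width of a program
in $\xi$, or $1$ if there is none.

\begin{thm}[{\citealp[Thm.~4.8]{GLL09}; \citealp[Thm.~3.28]{Gol08}}]
\label{thm:icpdl}
Satisfiability of an \ICPDL-formula $\xi$ without the operator $\cdot^+$ is
decidable in time $2^{|\xi|^{O(\iw(\xi))}}$.
\end{thm}

\section{Guarded Fragment with Regular Guards}\label{sec:rgf}

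\begin{definition}[\citealp{BK25}]
The formulae of \RGF\ are given by
\[
\varphi,\varphi'\ \Coloneqq\ \top\mid P(\bar x)\mid\neg\varphi\mid
\varphi\wedge\varphi'\mid\exists x\,\varphi(x)\mid
\exists\bar x\,(\vartheta\wedge\varphi)\qquad(P\in\sigfo).
\]
In $\exists x\,\varphi(x)$, no variable other than $x$ is free in $\varphi$. The
\emph{guard} $\vartheta$ is a $\sigfo$-atom or has the form $\pi(x,y)$, for a
program $\pi$ whose tests are \RGF-formulae with at most one free variable. As
in \GF, a guard contains the non-empty tuple $\bar x$ and all free variables of
$\varphi$.
\end{definition}

Call a program \emph{simple} if its tests are quantifier-free. Every structure
can be viewed as a Kripke structure by keeping only its regular predicates and
the types of its elements. Reading $P(x,\dots,x)$ as the propositional variable
$P$ turns a simple program into an \ICPDL-program with the same denotation. We
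use this identification throughout.

\section{Deciding Satisfiability}\label{sec:sat}

We first separate programs from first-order formulae (Section~\ref{sub:nf}). We
then state the reduction and derive the theorem from it
(Section~\ref{sub:red}). The model construction comes last
(Section~\ref{sub:glue}).

\subsection{The Normal Form}\label{sub:nf}

\begin{definition}
A sentence is in \emph{normal form} if it is a conjunction of
\begin{itemize}\itemsep0pt
\item rules,
\item \emph{inclusions} $\forall xy\,(\pi(x,y)\to B(x,y))$, abbreviated
  $\pi\sqsubseteq B$, and
\item \emph{witness conjuncts} $\forall x\,(U(x)\to\exists y\,\pi(x,y))$,
\end{itemize}
where $U,B\in\sigfo$ and all programs $\pi$ are simple.
\end{definition}

\begin{lemma}\label{lem:nf}
Every \RGF-sentence can be converted in polynomial time into a sentence in
normal form that is satisfiable over the same domains.
\end{lemma}

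\begin{proof}
First bring every quantifier guarded by a program into the shape
$\exists y\,(\pi(x,y)\wedge\chi)$ with distinct variables $x,y$. To do so, use
$\bar\pi$ if only the first argument is quantified, split a block $\exists xy$
into $\exists x\,\exists y$, and rewrite $\exists x\,(\pi(x,x)\wedge\chi)$ as
$\exists x\,\exists y\,((\pi\cap\top?)(x,y)\wedge\chi)$ with $y$ fresh.

Now take an innermost quantified subformula $\theta$, counting those inside
tests. Let $\bar x$ be its free variables. Replace $\theta$ by $P(\bar x)$ for a
fresh $P\in\sigfo$, and set aside the following conjuncts.

(a) Suppose $\theta=\exists\bar y\,(\alpha\wedge\chi)$, where $\alpha$ is a
$\sigfo$-atom, or $\top$ in the case of an unguarded quantifier. Take the rules
\[
\forall\bar x\,\big(P(\bar x)\to\exists\bar y\,(\alpha\wedge\chi)\big),\qquad
\forall\bar x\bar y\,\big(\alpha\to(\chi\to P(\bar x))\big).
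\]

(b) Suppose $\theta=\exists y\,(\pi(x,y)\wedge\chi)$. As $\theta$ is innermost,
$\pi$ is simple. With fresh binary $B,C\in\sigfo$ and $S\in\sigreg$, take
\begin{gather*}
\pi\sqsubseteq B,\qquad\forall xy\,\big(B(x,y)\to(\chi\to P(x))\big),\\
S\sqsubseteq C,\qquad\forall xy\,\big(C(x,y)\to\chi\big),\qquad
\forall x\,\big(P(x)\to\exists y\,(\pi\cap S)(x,y)\big).
\end{gather*}
The first line yields $\theta\to P(x)$, and the second yields $P(x)\to\theta$.

In both cases the new conjuncts imply
$\forall\bar x\,(P(\bar x)\leftrightarrow\theta)$. Conversely, every structure
expands to a model of them: interpret $P$ as $\theta$ and, in case (b), $B$ as
$\pi$ and both $S$ and $C$ as $\chi$. Repeat until the input sentence has become
a Boolean combination of nullary atoms, which is itself a rule, and conjoin it
with everything set aside. Each step removes one quantifier block and produces
conjuncts of size linear in $\theta$.
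\end{proof}

\subsection{The Reduction}\label{sub:red}

Fix $\varphi$ in normal form. Let $\psi$ be the conjunction of its rules and
$\sigma$ the set of its $\sigfo$-predicates. Put
$\star\deff(\bigcup_R(R\cup\bar R))^*$, where $R$ ranges over the regular
predicates of $\varphi$ and one fresh regular predicate $G$.

\paragraph*{Requests.}
The \emph{links} of $\varphi$ are the pairs
\[
(\top?,\ x\approx y),\qquad\text{and}\qquad
(\pi,\ B(x,y)),\quad(\bar\pi,\ B(y,x))\quad
\text{for each inclusion }\pi\sqsubseteq B\text{ of }\varphi.
\]
In a model of $\varphi$, any pair related by the program of a link satisfies its
formula. A \emph{request} is a triple $d=(s,\Lambda,t)$ of two types $s,t$ and a
set $\Lambda$ of links. It determines a program and a formula:
\[
\pi_d\deff(s?\circ\star\circ t?)\cap\bigcap_{(\rho,\beta)\in\Lambda}\rho,
\qquad\qquad
\chi_d(x,y)\deff s(x)\wedge t(y)\wedge\bigwedge_{(\rho,\beta)\in\Lambda}\beta.
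\]

\paragraph*{The formulae.}
For a set $T$ of types and a set $D$ of requests, define
\begin{align*}
\psi_{T,D}&\deff\psi\ \wedge\ \forall x\bigvee_{t\in T}t(x)\ \wedge\
  \bigwedge_{d\in D}\exists xy\,\chi_d(x,y),\\
\xi_{T,D}&\deff[\star]\bigwedge_{(U,\pi)}\big(U\to\langle\pi\rangle\top\big)\
  \wedge\ \bigwedge_{t\in T}\langle\star\rangle t\ \wedge\
  \bigwedge_{d\notin D}[\star][\pi_d]\bot,
\end{align*}
where $(U,\pi)$ ranges over the witness conjuncts of $\varphi$. Thus
$\psi_{T,D}$ uses only types from $T$ and serves all requests in $D$, while
$\xi_{T,D}$ supplies all types in $T$ and makes only requests from $D$. Whenever
$x\approx y$ occurs in $\chi_d$, we eliminate it from $\psi_{T,D}$ by
substituting $x$ for $y$. This makes $\psi_{T,D}$ a conjunction of rules.

\begin{lemma}\label{lem:main}
The sentence $\varphi$ has a (finite) model if and only if there are $T$ and $D$
such that $\psi_{T,D}$ and $\xi_{T,D}$ each have a (finite) model.
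\end{lemma}

Before proving the lemma, we draw its consequences.

\begin{thm}[\citealp{BK25}]\label{thm:main}
$\SAT(\RGF)$ is \TwoExp-complete.
\end{thm}

\begin{proof}
The standard translation, which sends $\langle\pi\rangle\xi$ to
$\exists y\,(\pi(x,y)\wedge\xi(y))$ and acts recursively on tests, embeds
\ICPDL\ into \RGF. Hardness therefore follows from that of \ICPDL\ \citep{LL05}.

For the upper bound, apply Lemma~\ref{lem:nf} and let $n$ be the length of the
resulting sentence $\varphi$. There are $O(n)$ links, hence $2^{O(n)}$ types and
requests, and $2^{2^{O(n)}}$ pairs $(T,D)$. By Lemma~\ref{lem:main} it suffices
to run two tests for each pair.

The sentence $\psi_{T,D}$ has length $2^{O(n)}$, but its number of predicates,
their arities and the number of variables in each rule are $O(n)$.
Theorem~\ref{thm:gf} decides it in time $2^{2^{O(n\log n)}}$.

The formula $\xi_{T,D}$ has length $2^{O(n)}$. Its intersection width is $O(n)$,
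because $\iw(\pi_d)\le2+2\sum_{\pi\sqsubseteq B}\iw(\pi)$. Both bounds survive
rewriting each $\pi^+$ as $\pi\circ\pi^*$. Theorem~\ref{thm:icpdl} then decides
it in time $2^{2^{O(n^2)}}$.
\end{proof}

We also obtain a transfer to finite models, as \citet{BK25} do.

\begin{corollary}\label{cor:fin}
$\FSAT(\RGF)$ is decidable if and only if $\FSAT(\ICPDL)$ is. It is in \TwoExp\
if the bound of Theorem~\ref{thm:icpdl} holds for finite satisfiability.
\end{corollary}

\begin{proof}
A conjunction of rules becomes a \GF-sentence once we fix the values of its
nullary atoms and guard its existential quantifiers by fresh predicates. So it
has a finite model whenever it has a model \citep{Gra99}. Now repeat the
previous proof with the finite version of Lemma~\ref{lem:main}.
\end{proof}

\subsection{The Model Construction}\label{sub:glue}

It remains to prove Lemma~\ref{lem:main}. Suppose first that
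$\sA\models\varphi$. Let $T$ consist of the types realized in $\sA$, and let $D$
consist of the requests $d$ with $\sA\models\exists xy\,\chi_d$. Then
$\sA\models\psi_{T,D}$. Interpret $G$ as $A\times A$, so that $\star$ relates all
pairs. Every pair related by $\pi_d$ satisfies $\chi_d$, and so $\pi_d$ is empty
for $d\notin D$. Hence $\xi_{T,D}$ holds at every element of $\sA$.

For the converse, let $\sM\models\psi_{T,D}$, and let $\xi_{T,D}$ hold at an
element of a Kripke structure $\sK$. Restrict $\sK$ to the connected component
of that element. Programs do not leave components, so $\xi_{T,D}$ still holds,
and now $\star^{\sK}=K\times K$. We build $\sN\models\varphi$ from disjoint
copies of $\sK$, which carry the regular predicates, and overlapping
\emph{lines}, which carry the predicates of $\sigma$.

\paragraph*{Step I: Maps between $\sM$ and $\sK$.}
Every type realized in $\sM$ belongs to $T$ and is therefore realized in $\sK$.
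Fix a type-preserving map $g\colon M\to K$.

In the other direction we map only two elements at a time. Let $\mathcal P$ be
the family of subsets of $K$ with one or two elements. For each $p\in\mathcal P$
there is a type-preserving map $h_p\colon p\to M$ such that, for each inclusion
$\pi\sqsubseteq B$ of $\varphi$,
\begin{equation}\label{eq:h}
\text{if }(c,c')\in\pi^{\sK}\text{ and }\{c,c'\}=p,
\text{ then }\sM\models B(h_p(c),h_p(c')).
\end{equation}
Indeed, write $p=\{a,b\}$, possibly with $a=b$. Let $\Lambda$ consist of the
links whose programs relate $a$ to $b$ in $\sK$, and put
$d\deff(\tp^{\sK}(a),\Lambda,\tp^{\sK}(b))$. Then $(a,b)\in\pi_d^{\sK}$, which
forces $d\in D$. So $\sM\models\chi_d[m,m']$ for some $m,m'$. Set
$h_p(a)\deff m$ and $h_p(b)\deff m'$. This is consistent when $a=b$, since the
link $(\top?,x\approx y)$ then gives $m=m'$. The two links of
$\pi\sqsubseteq B$ give \eqref{eq:h} for $(c,c')=(a,b)$ and for $(c,c')=(b,a)$.

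\paragraph*{Step II: The domain and its lines.}
Let $V$ be the vector space over $\mathbb Z_3$ with a basis of vectors
$e_{p,m}$, one for each $p\in\mathcal P$ and $m\in M$. Put $N\deff V\times K$,
and \emph{label} each point $(v,a)$ with the type $\tp^{\sK}(a)$. If $M$ and $K$
are finite, so is $N$. For $v\in V$ and $p\in\mathcal P$, define the \emph{line}
\[
L_{v,p}\deff\{(v,a):a\in p\}\ \cup\ \{(v+e_{p,m},\,g(m)):m\in M\}
\]
and its \emph{projection} $f\colon L_{v,p}\to M$ by
\[
f(v,a)\deff h_p(a),\qquad f(v+e_{p,m},\,g(m))\deff m.
\]
The projection is surjective and sends each point to an element whose type is
the label of that point. The lines cover $N$, as $(v,a)\in L_{v,\{a\}}$.

\begin{claim}\label{cl:lines}
Two distinct points lie on $L_{v,p}$ for at most one pair $(v,p)$.
\end{claim}

\begin{proof}
We recover $(v,p)$ from distinct points $(u,c),(u',c')\in L_{v,p}$. Each of
$u-v$ and $u'-v$ is zero or a basis vector with first index $p$.

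Suppose $u=u'$. Only one point of the line has first component $v+e_{p,m}$, for
any given $m$. Hence $v=u$ and $p=\{c,c'\}$.

Suppose $u\ne u'$. After swapping the points if necessary, some $e_{q,m}$ has
coefficient $1$ in $u-u'=(u-v)-(u'-v)$. Since $-1\ne1$ in $\mathbb Z_3$, this
forces $u-v=e_{q,m}$. Hence $p=q$ and $v=u-e_{q,m}$.
\end{proof}

\paragraph*{Step III: The relations.}
Let $P\in\sigma$. If a tuple $\bar c$ lies on a line with projection $f$,
declare $P(\bar c)$ true in $\sN$ exactly when $\sM\models P(f(\bar c))$. On all
other tuples $P$ is false. The choice of the line does not matter. If $\bar c$
has two distinct entries, the line is unique by Claim~\ref{cl:lines}. If
$\bar c=(c,\dots,c)$, the label of $c$ determines the value. If $\bar c$ is
empty, the value is that of $P$ in $\sM$. Consequently, for every tuple $\bar c$
on a line with projection $f$, and every quantifier-free $\chi$ over $\sigma$,
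\begin{equation}\label{eq:qf}
\sN\models\chi[\bar c]\quad\text{if and only if}\quad\sM\models\chi[f(\bar c)].
\end{equation}
This is where we need the absence of equality, since $f$ is not injective. By
\eqref{eq:qf}, the type of every point in $\sN$ is its label.

For regular $R$, put $R^{\sN}\deff\{((v,a),(v,b)):v\in V,\ (a,b)\in R^{\sK}\}$.
As a Kripke structure, $\sN$ is then the disjoint union of the copies
$\{v\}\times K$ of $\sK$. So for every simple program $\pi$ of $\varphi$,
\begin{equation}\label{eq:prog}
\pi^{\sN}=\{((v,a),(v,b)):v\in V,\ (a,b)\in\pi^{\sK}\}.
\end{equation}

\paragraph*{Step IV: Satisfaction.}
We check the three kinds of conjuncts of $\varphi$.
\begin{itemize}
\item \emph{Rules} $\forall\bar x\,(\alpha\to\exists\bar y\,\chi)$. Let
  $\sN\models\alpha[\bar c]$. Then $\bar c$ lies on a line: by Step~III if
  $\alpha$ is an atom, and because the lines cover $N$ if $\alpha=\top$. Let $f$
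  be its projection. By \eqref{eq:qf} we have $\sM\models\alpha[f(\bar c)]$, so
  $\sM\models\chi[f(\bar c),\bar m]$ for some $\bar m$. As $f$ is surjective,
  $\bar m=f(\bar c')$ for a tuple $\bar c'$ on the same line. By \eqref{eq:qf}
  again, $\sN\models\chi[\bar c,\bar c']$.
\item \emph{Inclusions} $\pi\sqsubseteq B$. By \eqref{eq:prog}, a pair in
  $\pi^{\sN}$ has the form $((v,a),(v,b))$ with $(a,b)\in\pi^{\sK}$. It lies on
  $L_{v,p}$ for $p=\{a,b\}$ and projects to $(h_p(a),h_p(b))$. By \eqref{eq:h}
  and \eqref{eq:qf}, it belongs to $B^{\sN}$.
\item \emph{Witness conjuncts.} They hold in $\sK$ by the first conjunct of
  $\xi_{T,D}$, and hence in $\sN$ by \eqref{eq:prog}.
\end{itemize}
Thus $\sN\models\varphi$, which proves Lemma~\ref{lem:main}.\qed

\paragraph*{An example.}
Let $\varphi$ be the conjunction of
\[
\forall x\,U(x),\qquad\forall xy\,(B(x,y)\to\neg B(y,x)),\qquad
R^+\sqsubseteq B,\qquad\forall x\,(U(x)\to\exists y\,R(x,y)).
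\]
Take for $\sM$ a single $B$-edge with $U$ true at both ends, and for $T$ and $D$
the types and requests that it realizes. No request in $D$ contains both links
of $R^+\sqsubseteq B$, so $\xi_{T,D}$ forbids $R$-cycles. We may take for $\sK$
an infinite $R$-chain of elements of type $\{U\}$. No map from the whole chain
to $\sM$ sends $R^+$ into $B$. Each pair, however, can be mapped on its own, and
this is all that the construction requires.

\section{Conclusions and Future Work}\label{sec:conclusions}

The guarded and the regular part of an \RGF-sentence can be satisfied together
as soon as they agree on types and on the requests of single pairs. This reduces
$\SAT(\RGF)$ directly to the known procedures for \GF\ and \ICPDL. We have not
revisited the results of \citet{BK25} on query entailment and on fragments of
lower complexity. Finite satisfiability remains open. By
Corollary~\ref{cor:fin} its decidability is a question about \ICPDL\ alone; see
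\citet{BS26} for recent progress on a fragment with loops.

\begin{thebibliography}{99}\small

\bibitem[Andr\'eka et~al.(1998)]{ANB98}
H.~Andr\'eka, I.~N\'emeti and J.~van Benthem.
Modal languages and bounded fragments of predicate logic.
\emph{J. Philos. Logic} 27(3), 1998.

\bibitem[Bednarczyk and Kiero\'nski(2025)]{BK25}
B.~Bednarczyk and E.~Kiero\'nski.
Guarded fragments meet dynamic logic: The story of regular guards.
In \emph{KR}, 2025. Extended version: arXiv:2509.09218.

\bibitem[Bednarczyk and Swoboda(2026)]{BS26}
B.~J. Bednarczyk and M.~Swoboda.
Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.

\bibitem[Figueira et~al.(2026)]{FFN26}
D.~Figueira, S.~Figueira and Y.~Nakamura.
Guarded negation transitive closure logic.
In \emph{LICS}, 2026. Full version: arXiv:2501.15303.

\bibitem[Fiuk(2026)]{Fiu26}
O.~Fiuk. Random models and the guarded fragment. arXiv:2601.05247, 2026.

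\bibitem[Ganzinger et~al.(1999)]{GMV99}
H.~Ganzinger, C.~Meyer and M.~Veanes.
The two-variable guarded fragment with transitive relations.
In \emph{LICS}, 1999.

\bibitem[G\"oller(2008)]{Gol08}
S.~G\"oller. \emph{Computational Complexity of Propositional Dynamic Logics}.
PhD thesis, University of Leipzig, 2008.

\bibitem[G\"oller et~al.(2009)]{GLL09}
S.~G\"oller, M.~Lohrey and C.~Lutz.
PDL with intersection and converse: Satisfiability and infinite-state model
checking. \emph{J. Symb. Logic} 74(1):279--314, 2009.

\bibitem[Gr\"adel(1999)]{Gra99}
E.~Gr\"adel. On the restraining power of guards.
\emph{J. Symb. Logic} 64(4), 1999.

\bibitem[Gr\"adel et~al.(1997)]{GKV97}
E.~Gr\"adel, P.~Kolaitis and M.~Vardi.
On the decision problem for two-variable first-order logic.
\emph{Bull. Symb. Logic} 3(1), 1997.

\bibitem[Kazakov(2006)]{Kaz06}
Y.~Kazakov. \emph{Saturation-Based Decision Procedures for Extensions of the
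Guarded Fragment}. PhD thesis, Saarland University, 2006.

\bibitem[Kiero\'nski and Rudolph(2021)]{KR21}
E.~Kiero\'nski and S.~Rudolph.
Finite model theory of the triguarded fragment and related logics.
In \emph{LICS}, 2021. arXiv:2101.08377.

\bibitem[Lange and Lutz(2005)]{LL05}
M.~Lange and C.~Lutz.
2-ExpTime lower bounds for propositional dynamic logics with intersection.
\emph{J. Symb. Logic} 70(4), 2005.

\bibitem[Michaliszyn(2009)]{Mic09}
J.~Michaliszyn.
Decidability of the guarded fragment with the transitive closure.
In \emph{ICALP}, 2009.

\bibitem[Otto(2004)]{Ott04}
M.~Otto.
Modal and guarded characterisation theorems over finite transition systems.
\emph{Ann. Pure Appl. Logic} 130, 2004.

\bibitem[Rudolph and \v{S}imkus(2018)]{RS18}
S.~Rudolph and M.~\v{S}imkus.
The triguarded fragment of first-order logic. In \emph{LPAR}, 2018.

\bibitem[Szwast and Tendera(2004)]{ST04}
W.~Szwast and L.~Tendera. The guarded fragment with transitive guards.
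\emph{Ann. Pure Appl. Logic} 128, 2004.

\end{thebibliography}

\appendix
\section{Appendix to Section~\ref{sec:background}}\label{app:gf}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
This is the standard elimination argument. Consider the structures over the
predicates of $\psi$ with domain $\{1,\dots,k\}$, where $1\le k\le w$. There are
$2^{O(rw^w)}$ of them. Call a family $\mathcal F$ of such structures
\emph{closed} if the following holds for every $\sA\in\mathcal F$, every rule
$\forall\bar x\,(\alpha\to\exists\bar y\,\chi)$ and every $\bar a$ with
$\sA\models\alpha[\bar a]$. There are $\sA'\in\mathcal F$ and $\bar a'$ such that
$\sA'\models(\exists\bar y\,\chi)[\bar a']$ and $\bar a\mapsto\bar a'$ is a
partial isomorphism, also with respect to nullary predicates. The largest closed
family is found within the stated time by repeatedly deleting structures that
violate this condition. We show that it is non-empty exactly when $\psi$ is
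satisfiable.

Given a model, the isomorphic copies of its induced substructures with at most
$w$ elements form a non-empty closed family.

Conversely, start with a member of a closed family $\mathcal F$ and extend it in
stages. We maintain that every element and every true atom lies in an induced
copy of a member of $\mathcal F$. At each stage, consider every rule and every
tuple $\bar a$ satisfying its premise. By the invariant and closedness, there
are $\sA'$ and $\bar a'$ as above. Attach a fresh copy of $\sA'$, identifying
$\bar a'$ with $\bar a$. This changes no atom on old elements, keeps the
invariant, and gives $\bar a$ its witnesses. The union of all stages is a model
of $\psi$.
\end{proof}

\end{document}
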